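\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Hyperbolic geometry and real moduli of $n$ points on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Binary forms, moduli spaces, real algebraic geometry, hyperbolic orbifolds, branched coverings}

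\begin{abstract}
We determine the degrees $n\geq 5$ in which the moduli space of stable real binary forms is a quotient of real hyperbolic space, compatibly with its orbifold structure at the forms with only real nodes. These degrees are $5$, $6$ and $12$. The hyperbolic metric is arbitrary: it need not come from a period map, be compatible with the smooth structure, or have finite volume. The main obstruction is topological. For $n\geq 7$ it forces the rotation around the forms with a conjugate pair of double roots to have order $2n/(n-4)$. In degree twelve, the uniformizing lattice is unique up to conjugacy, and it is arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

When a complex moduli space is an open subset of a ball quotient, the period map puts a real hyperbolic metric on each connected component of the corresponding moduli space of smooth real varieties, see e.g.\ \cite{AY98, ACT10, Chu11, HR18}. These components meet inside the moduli space of stable real varieties, and one may ask whether the latter is hyperbolic as a whole. Allcock, Carlson and Toledo proved that it is for cubic surfaces \cite{ACT10} and for binary sextics \cite{ACT07}. De Gaay Fortman proved the same for binary quintics, whose stable real moduli space is the hyperbolic triangle with angles $\pi/3,\pi/5,\pi/10$ \cite[Theorem 1.2]{dGF25}.

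For binary octics, Chu showed that the period metrics do not assemble to an orbifold \cite{Chu11}. A computation with the period metrics does not decide whether some other hyperbolic structure exists, and in degree five there are infinitely many others (see Remarks \ref{rem:intro}). The purpose of this paper is to decide in which degrees the theorem of de Gaay Fortman has an analogue, without prescribing the metric.

Let $n\geq 5$ and $d=n-3$. Let $X\cong\PP^n(\RR)$ be the space of non-zero real binary forms of degree $n$ up to scalars, and let $G=\PGL_2(\RR)$. Consider the open subsets
\[
X_0\subset X_*\subset X_s\subset X.
\]
Here $X_0$ consists of the forms with distinct roots in $\PP^1(\CC)$, the set $X_*$ of the forms all of whose multiple roots are \emph{real nodes} (real roots of multiplicity two), and $X_s$ of the stable forms, whose roots have multiplicity less than $n/2$. The moduli spaces
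\[
\cM_0(\RR)=G\bs X_0\ \subset\ \cM_s(\RR)=G\bs X_s
\]
are orbifolds of dimension $d$. Already for quintics, the hyperbolic orbifold structure on $\cM_s(\RR)$ differs from the natural one: they agree precisely over $X_*$ \cite[Remarks 1.4]{dGF25}. We retain this property and nothing else.

\begin{definition}\label{def:unif}
A \emph{hyperbolic uniformization} of $\cM_s(\RR)$ consists of a discrete subgroup $\Gamma\subset\PO(d,1)$ and a homeomorphism
\[
h\colon \cM_s(\RR)\xrightarrow{\ \sim\ }\Gamma\bs\RR H^d
\]
that restricts to an isomorphism of topological orbifolds from $G\bs X_*$ onto its image.
\end{definition}

We do not assume that $\Gamma$ is a lattice, that $h$ is differentiable, or that the discriminant becomes totally geodesic. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\geq5$. The moduli space of stable real binary forms of degree $n$ admits a hyperbolic uniformization if and only if $n\in\{5,6,12\}$.
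\end{theorem}

The lattices of \cite{dGF25} and \cite{ACT07} are non-arithmetic. In the remaining degree, no non-arithmetic lattice can occur.

\begin{theorem}\label{thm:twelve}
Let $n=12$. Up to conjugacy, exactly one lattice in $\PO(9,1)$ occurs in a hyperbolic uniformization of $\cM_s(\RR)$. It is commensurable with a conjugate of $\PO(9,1;\ZZ)$.
\end{theorem}

In even degree, our obstruction is supported on the open set $X_+\subset X_s$ of stable forms without real roots. The condition at real nodes can then be dropped.

\begin{theorem}\label{thm:even}
Let $n\geq10$ be even with $n\neq12$, and let $\Gamma\subset\PO(d,1)$ be discrete. No open embedding $G\bs X_+\to\Gamma\bs\RR H^d$ restricts to an orbifold isomorphism from $G\bs(X_+\cap X_0)$ onto its image. In particular, no homeomorphism $\cM_s(\RR)\cong\Gamma\bs\RR H^d$ is an orbifold isomorphism over $\cM_0(\RR)$.
\end{theorem}

Existence in degree twelve follows rather directly from the complex uniformization of Deligne, Mostow and Thurston. Most of the work goes into the converse. In a hyperbolic uniformization, a small loop around the forms with a conjugate pair of double roots gives a rotation of some order $q$. The axis of a hyperbolic rotation has flat normal bundle. For $n\geq7$, we evaluate this flatness on an explicit surface in the moduli space and find
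\begin{equation}\label{eq:q}
q=\frac{2n}{n-4}.
\end{equation}
This leaves $n=8$ and $n=12$, and octics are excluded by the monodromy near the form $x^4y^4$. Formula \eqref{eq:q} may be seen as a real counterpart of the relative proportionality conditions for ball quotients in \cite{BHH87}.

\begin{remarks}\label{rem:intro}
\begin{enumerate}
\item For $n=5$, formula \eqref{eq:q} gives the angle $\pi/10$ of \cite{dGF25}, but this angle is not forced. The orbifold $G\bs X_*$ is the triangle with that vertex removed, so the reflection group of the triangle with angles $\pi/3,\pi/5,\pi/q$ uniformizes $\cM_s(\RR)$ for every $q\geq3$.
\item By Lemma \ref{lem:nodes}, the case $n=8$ of Theorem \ref{thm:main} contains the result of Chu quoted above.
\item For odd $n\geq7$ and for $n=8$, our proof uses the condition at real nodes. We do not know whether Theorem \ref{thm:main} remains true in these degrees if $X_*$ is replaced by $X_0$ in Definition \ref{def:unif}.
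\end{enumerate}
\end{remarks}

\subsection{Overview of this paper}
Sections \ref{sec:notation} and \ref{sec:prelim} contain notation and facts on the real discriminant. In Section \ref{sec:framed} we attach a space of framed forms to an arbitrary uniformization, and determine its local structure. The use of such spaces and of their Fox completions follows \cite{ACT10, dGF25}. In Section \ref{sec:order} we prove \eqref{eq:q} and Theorem \ref{thm:even}. Section \ref{sec:octics} treats octics. In Section \ref{sec:twelve} we study degree twelve and prove Theorems \ref{thm:main} and \ref{thm:twelve}.

\section{Notation}\label{sec:notation}

The group $G$ acts properly on $X_s$. The stabilizer $G_F$ of $F\in X_s$ is finite, hence cyclic or dihedral. A \emph{slice} at $F$ is a small $G_F$-invariant $d$-ball $S\subset X_s$ through $F$, transverse to the orbit. A neighbourhood of $F$ is the product of $S$ with a neighbourhood of $1\in G$, and the quotients $G_F\bs S$ are the orbifold charts of $\cM_s(\RR)$. An isomorphism of topological orbifolds is a homeomorphism that lifts locally to homeomorphisms of charts, equivariant for isomorphisms of the local groups.

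Let $F\in X$. Factor the forms near $F$ according to the clusters of their roots, and translate each cluster so that its roots have sum zero. This gives a submersion from a neighbourhood of $F$ to a product of spaces of centred monic polynomials, with a factor $\RR^{m-1}$ for each real root of multiplicity $m$ and a factor $\CC^{m-1}$ for each conjugate pair of roots of multiplicity $m$. Near $F$, the orbit of $F$ lies in the fibre over the origin. So if $F$ is stable, the restriction to a slice is again a submersion. We use these local product structures without further comment.

A \emph{rotation} is an isometry $\gamma$ of $\RR H^d$ whose fixed locus, the \emph{axis}, has codimension two. Its \emph{normal plane} is the positive definite plane $N_\gamma=(\gamma-1)\RR^{d,1}$. A \emph{meridian} of a submanifold of codimension two is a small linking circle, joined to the base point by a path.

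It is often convenient to use a coordinate $w$ on $\PP^1(\CC)$ in which complex conjugation is $w\mapsto1/\bar w$. Real roots then lie on the unit circle, real forms of degree $k$ are represented by the polynomials $\sum_{j=0}^kc_jw^j$ with $c_{k-j}=\bar c_j$, and the maps $w\mapsto e^{i\psi}w$ lie in the identity component $G^0$ of $G$.

\section{Preliminaries on the real discriminant}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:order}, we assume $n\geq7$. We let $\Omega$ denote either $X_s$ or, if $n$ is even, $X_+$, and we put $\Omega_*=\Omega\cap X_*$.

A \emph{singularity of type $C$} is a conjugate pair of non-real double roots, and a \emph{singularity of type $T$} is a real triple root. Let $C\subset\Omega$ (resp.\ $T\subset\Omega$) be the set of forms with one singularity of type $C$ (resp.\ $T$) whose other multiple roots are real nodes. These are submanifolds of codimension two, with $T=\emptyset$ if $\Omega=X_+$. The set $\Omega-\Omega_*$ is the closure of $C\cup T$, and the complement of $\Omega_*\cup C\cup T$ in $\Omega$ has codimension at least three.

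\begin{lemma}\label{lem:strata}
\begin{enumerate}
\item The manifolds $C$ and $T$ are connected.
\item The forms with non-trivial stabilizer have codimension at least $\lceil n/2\rceil-2\geq2$ in $X_s$. Those that lie outside $X_*$ have codimension at least three.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A form in $C$ is given by a point of the upper half plane and a real form of degree $n-4$, the latter without real roots if $\Omega=X_+$. A form in $T$ is given by a real point and a real form of degree $n-3$ that does not vanish there. Taking forms up to scalars, these data make up connected manifolds, and $C$ and $T$ are obtained from them by removing closed subsets of codimension at least two.

(2) It suffices to count dimensions over $\CC$. A non-trivial automorphism is conjugate to $w\mapsto\zeta w$ for a root of unity $\zeta$. An invariant divisor consists of multiples of $0$ and $\infty$ and at most $\lfloor n/2\rfloor$ free orbits. Up to scaling $w$, it depends on at most $\lfloor n/2\rfloor-1$ parameters, which gives the first claim. The second holds because a general form with two double roots and $n-4\geq3$ simple roots has no automorphisms, and neither does a general form with one triple root and $n-3\geq4$ simple roots.
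\end{proof}

The next lemma is a projective version of a theorem of Arnold \cite{Arn89}; see also \cite{KSW25}. We include the short proof.

\begin{lemma}\label{lem:arnold}
Let $X'\subset X$ be the set of forms with no real root of multiplicity at least three. A meridian of $T$ generates a normal subgroup of $\pi_1(X')$ of index two.
\end{lemma}

\begin{proof}
For $m\geq3$, let $P_m$ be the space of monic real polynomials of degree $m$ with no real root of multiplicity at least three. Stratify $P_m$ by the ordered list of multiplicities of the real roots. The strata are cells, since the symmetric powers of a half plane are cells. There is one open cell for each possible number $r$ of real roots. Between the cells $r$ and $r+2$ there are walls $e_{r,j}$ with $0\leq j\leq r$, where $j$ is the number of simple roots to the left of the node. In the dual complex, the strata with two nodes give the relations
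\[
e_{r,i}\,e_{r+2,j+2}=e_{r,j}\,e_{r+2,i}\qquad(0\leq i\leq j\leq r\leq m-4).
\]
The edges $e_{r,0}$ form a maximal tree, so we put $e_{r,0}=1$. Taking $i=j$ gives $e_{r+2,j+2}=e_{r+2,j}$, and taking $i=0$ gives $e_{r+2,j+2}=e_{r,j}$. Hence $e_{r,j}=1$ for even $j$, and all $e_{r,j}$ with odd $j$ equal a single element $t$. Thus $t$ generates $\pi_1(P_m)$, and each meridian $e_{r,j}e_{r,j+1}^{-1}$ of the triple root locus equals $t^{\pm1}$.

Remove from $X'$ the forms with a double root at infinity, which have codimension two. What remains is the union of $P_n$ and a connected two-sided hypersurface $P_{n-1}$. A meridian in $P_{n-1}$, pushed off to either side, is a meridian in $P_n$. By van Kampen's theorem, $\pi_1(X')$ is generated by $t$ and an element $s$ with $sts^{-1}=t^{\pm1}$. So $\langle t\rangle$ is normal, and the quotient is $\pi_1(X)=\ZZ/2$.
\end{proof}

\section{Framed binary forms and local monodromy}\label{sec:framed}

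In this section and the next, we fix a discrete group $\Gamma\subset\PO(d,1)$ and an open embedding
\[
h\colon G\bs\Omega\to\Gamma\bs\RR H^d
\]
that restricts to an orbifold isomorphism from $G\bs\Omega_*$ onto its image. Our first goal is to recover the hyperbolic charts as branched coverings of the slices.

\subsection{Framed binary forms}
A \emph{framing} of $F\in\Omega_*$ is the germ at $F$ of a continuous lift $\delta$ of $\Omega\to\Gamma\bs\RR H^d$ to $\RR H^d$. By assumption, there is a framing which is the projection to a slice followed by an open embedding of that slice. Two lifts on a small ball differ by a locally constant element of $\Gamma$ on the set of forms with trivial stabilizer, and this set is connected and dense by Lemma \ref{lem:strata}. So $\Gamma$ acts simply transitively on the framings of $F$, and the framed forms make up a Galois covering $\cF_*\to\Omega_*$ with group $\Gamma$, possibly disconnected.

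The group $G$ acts on $\cF_*$ by $\delta\mapsto\delta\circ g^{-1}$. This action commutes with that of $\Gamma$, and it is free because a framing is injective on a slice. The map $\cP\colon\cF_*\to\RR H^d$, $(F,\delta)\mapsto\delta(F)$, is $\Gamma$-equivariant and $G$-invariant.

Let $\cF\to\Omega$ be the Fox completion \cite{Fox57} of $\cF_*\to\Omega$. Both actions extend to $\cF$. So does $\cP$, because the components of the preimage in $\RR H^d$ of a small neighbourhood of a point of $\Gamma\bs\RR H^d$ are small. Let $f\in\cF$ lie over $F\in\Omega$. Its stabilizer $W_f\subset\Gamma$ is the local monodromy group of $\cF_*$ at $f$. This group fixes $\cP(f)$, so it is finite. For a small slice $S$ at $F$, let $\widehat S$ be the component of the preimage of $S$ that contains $f$. Then $W_f\bs\widehat S=S$, and $f$ is the only point of $\widehat S$ over $F$.

\begin{proposition}\label{prop:framed}
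The group $G$ acts freely on $\cF$, and the non-empty fibres of $\cP$ are the $G$-orbits. For each $f\in\cF$, the map $\cP$ restricts to a $W_f$-equivariant homeomorphism from $\widehat S$ onto an open neighbourhood of $\cP(f)$.
\end{proposition}

\begin{proof}
Put $x=\cP(f)$, and let $Q\subset\RR H^d$ be the component of the preimage of $h(G_F\bs S)$ that contains $x$. As $S$ is small, $\Gamma_x\bs Q\cong G_F\bs S$. Let $A$ be the stabilizer of $f$ in $\Gamma\times G$. Then $A\bs\widehat S=G_F\bs S$, and $\cP\colon\widehat S\to Q$ is equivariant for the projection $A\to\Gamma_x$. The kernel of this projection is the stabilizer $K\subset G_F$ of $f$ in $G$.

Let $O\subset G_F\bs S$ be the image of the set of forms in $S\cap X_*$ with trivial stabilizer. Its complement has dimension at most $d-2$. Hence $\widehat S$ and $Q$ restrict to connected Galois coverings of $O$, with groups $A$ and $\Gamma_x$, and they are the Fox completions of these coverings. It follows that $A\to\Gamma_x$ is surjective and that $K\bs\widehat S\cong Q$.

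We claim that $K$ is trivial. Let $E\subset Q$ be the closed set that corresponds to the forms outside $X_*$ with non-trivial stabilizer. By Lemma \ref{lem:strata}, $\dim E\leq d-3$. Since $G$ acts freely on $\cF_*$, the group $K$ acts freely over $Q-E$. Take a round ball $B\subset Q$ centred at $x$. Its preimage in $\widehat S$ is connected, because $f$ is the only point over $x$, and it remains connected after removing the points over $\Omega-\Omega_*$. So $K$ is a quotient of $\pi_1(B-E)$. The set $E$ might be wildly embedded, but duality gives $H_1(B-E)\cong H^{d-2}_c(B\cap E)=0$. Thus $K$ is perfect. Being cyclic or dihedral, it is trivial.

Finally, suppose that $\cP(f')=x$. After translating by $G$, we may assume that $f'$ lies over $F$. Then $f'=\gamma f$ with $\gamma\in\Gamma_x$, and the surjectivity of $A\to\Gamma_x$ gives $f'\in Gf$.
\end{proof}

\subsection{Local monodromy}
Let $q$ and $p$ be the orders of the monodromy of $\cF_*$ around $C$ and around $T$, respectively. They are finite, and well defined by Lemma \ref{lem:strata}.

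\begin{lemma}\label{lem:rotations}
Suppose that $F\in\Omega$ has $r\in\{1,2\}$ singularities of type $C$ or $T$, and that its other multiple roots are real nodes. Let $f\in\cF$ lie over $F$. Let $\Delta_i\subset S$ be the locus where the $i$-th singularity persists, and let $\gamma_i\in W_f$ be the monodromy around $\Delta_i$. Assume that $\gamma_1\neq1$.
\begin{enumerate}
\item The isometry $\gamma_1$ is a rotation. If $Z$ is its axis, then near $f$ the set $\widehat S\cap\cP^{-1}(Z)$ is the preimage of $\Delta_1$.
\item The pointwise stabilizer of $Z$ in $\Gamma$ is $\langle\gamma_1\rangle$. If $\gamma_1$ has order $m$, the $m$-th power of a meridian of $\Delta_1$ lifts to a loop whose image under $\cP$ winds $\pm1$ times around $Z$.
\item If $r=2$ and $\gamma_2\neq1$, the normal planes of $\gamma_1$ and $\gamma_2$ are orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=1$. Near $f$, the map $\widehat S\to S$ is $(z,u)\mapsto(z^m,u)$ on $\CC\times\RR^{d-2}$, and the fixed locus of $\gamma_1$ is $\{z=0\}$. Proposition \ref{prop:framed} gives (1) and the winding number in (2). It also shows that $W_f$ is the full stabilizer of $\cP(f)$ when $G_F$ is trivial. This is the case at a general point of $\Delta_1$, so (2) follows.

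Let $r=2$. Near $F$ we have $S\cong\CC^2\times\RR^{d-4}$, the $\Delta_i$ being given by the vanishing of the two complex coordinates. So $W_f=\langle\gamma_1,\gamma_2\rangle$ is abelian. By the case $r=1$, the element $\gamma_1$ is a rotation and (2) holds. The preimage of $\Delta_1$ is a cyclic covering of $\Delta_1$ branched along $\Delta_1\cap\Delta_2$, hence a manifold of dimension $d-2$. It is contained in the fixed locus of $\gamma_1$, which is a manifold of the same dimension. Invariance of domain gives (1).

If also $\gamma_2\neq1$, then (1) shows that the two axes meet in codimension four, that is, $N_{\gamma_1}\cap N_{\gamma_2}=0$. As the $\gamma_i$ commute, $(\gamma_1-1)N_{\gamma_2}\subset N_{\gamma_1}\cap N_{\gamma_2}$. Hence $N_{\gamma_2}\subset\ker(\gamma_1-1)=N_{\gamma_1}^\perp$.
\end{proof}

Next, let $F\in\Omega$ have one conjugate pair of non-real triple roots and no other multiple roots. Near $F$ we have $S\cong\CC^2\times\RR^{d-4}$, where $\CC^2$ is the space of centred complex cubics. The local fundamental group of $\Omega_*$ is the braid group $\Br_3$. Let $\sigma\in\Br_3$ be a standard generator and $\tau\in\Br_3$ the full twist.

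\begin{lemma}\label{lem:cusp}
Assume that $q\geq2$. Let $f\in\cF$ lie over $F$, and let $Z$ be the axis of the image of $\sigma$ in $W_f$. For $i,j\in\ZZ$ and sufficiently divisible $N$, the braid $(\tau^i\sigma^j)^N$ lifts to a loop in $\widehat S$ whose image under $\cP$ winds
\[
\pm N\left(i\left(\frac3q-\frac12\right)+\frac jq\right)
\]
times around $Z$.
\end{lemma}

\begin{proof}
Shrink $S$ to a product of a weighted ball in $\CC^2$ and a ball in $\RR^{d-4}$. The covering $\widehat S$ is then conical, so fundamental groups of complements of unions of strata do not change upon further shrinking. By Proposition \ref{prop:framed}, the fixed locus $Y\subset\widehat S$ of $W_f$ corresponds to a geodesic subspace. Since a round ball fits between two conical neighbourhoods of $f$, the group $\pi_1(\widehat S-Y)$ is cyclic if $Y$ has codimension two, and trivial if $Y$ has codimension four.

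If $W_f$ were cyclic, it would be generated by the image of each conjugate of $\sigma$, so $Y$ would be the preimage of the whole discriminant. Then $\pi_1(\widehat S-Y)$ would have finite index in $\Br_3$ and would not be cyclic. So $W_f$ is not cyclic. The points that do not lie over $\{0\}\times\RR^{d-4}$ have cyclic stabilizer, hence $Y$ is the preimage of $\{0\}\times\RR^{d-4}$. Therefore
\[
\ker(\Br_3\to W_f)/\langle\!\langle\sigma^q\rangle\!\rangle=\pi_1(\widehat S-Y)=1,
\]
where $\langle\!\langle\sigma^q\rangle\!\rangle$ is the normal closure in $\Br_3$.

Thus $W_f=\Br_3/\langle\!\langle\sigma^q\rangle\!\rangle$. By \cite{Cox59}, this group is finite only for $q\leq5$, and for $q=2,3,4,5$ it is the rank two complex reflection group $\mathfrak S_3$, $G_4$, $G_8$, $G_{16}$. Its degrees are $2\nu$ and $3\nu$ with $\nu=1,2,4,10$, that is, $1/\nu=3/q-1/2$. Its quotient map $\CC^2\to\CC^2$ is branched along the discriminant of the centred cubic \cite{OS88}. So $\widehat S\to S$ is the product of this map with the identity of $\RR^{d-4}$, and $Z$ corresponds to the mirror of $\sigma$.

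The braid $\tau$ multiplies the two coefficients of the cubic by $e^{2\sqrt{-1}\psi}$ and $e^{3\sqrt{-1}\psi}$, for $0\leq\psi\leq2\pi$. Hence $\tau^\nu$ lifts to the loop $e^{\sqrt{-1}\psi}v$, which winds once positively around every mirror. The lift of $\sigma^q$ winds once positively around the mirror of $\sigma$. Since $\cP$ preserves these winding numbers up to one global sign, the lemma follows.
\end{proof}

\section{The order of the rotation around conjugate double roots}\label{sec:order}

We keep the assumptions of Section \ref{sec:framed}. The goal of this section is to prove the following result.

\begin{theorem}\label{thm:order}
We have $q=2n/(n-4)$. In particular, $n\in\{8,12\}$.
\end{theorem}

\subsection{The rotation is non-trivial}

\begin{proposition}\label{prop:qtwo}
We have $q\geq2$.
\end{proposition}

\begin{proof}
Let $H\subset\Gamma$ be the monodromy group of a component of $\cF_*$. This component has degree $|H|$ over $\Omega_*$, and $G^0$ acts freely on it. The form $w^n+1$ is fixed by a subgroup of $G^0$ of order $n$. If $n=2m$, the form $(2w^m-1)(2-w^m)\in X_+$ is fixed by a subgroup of order $m$. For both choices of $\Omega$ we get $|H|>2$.

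Suppose that $q=1$. The space $X_+$ is the complement of a subset of codimension $n-2$ in the $m$-th symmetric power of a disc, so it is simply connected. Thus $H=1$ if $\Omega=X_+$, a contradiction.

If $\Omega=X_s$, the monodromy factors through $\pi_1(X'\cap X_s)$. This group equals $\pi_1(X')$, because the unstable forms in $X'$ are powers of definite quadratic forms and have codimension $n-2$. By Lemma \ref{lem:arnold}, all meridians of $T$ generate the same subgroup of $H$, which has index at most two. If $p\geq2$, they all have the same axis. This contradicts Lemma \ref{lem:rotations}(3) at a form with two real triple roots and $n-6$ simple roots, which is stable as $n\geq7$. So $p=1$ and $|H|\leq2$, again a contradiction.
\end{proof}

\subsection{A test family}
Put $k=n-4$ and $\Sigma=\{(a,b)\in\CC^2: |a|^2+|b|^2=1/4\}$. For $(a,b)\in\Sigma$, define a real form of degree $k$ by
\[
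R_{a,b}(w)=\begin{cases}
a+bw+\bar bw^{k-1}+\bar aw^k&\text{if }\Omega=X_s,\\
(a+bw+w^{l})(1+\bar bw^{l-1}+\bar aw^{l})&\text{if }\Omega=X_+\text{ and }k=2l.
\end{cases}
\]
In both cases $R_{a,b}(0)=a$, the form $R_{0,b}$ has distinct roots, and for small $a$ the root of $R_{a,b}$ near $0$ is asymptotic to $-a/b$. Moreover,
\begin{equation}\label{eq:rotate}
R_{a,b}(e^{2i\psi}w)=e^{ik\psi}R_{a',b'}(w),\qquad(a',b')=(e^{-ik\psi}a,\ e^{-i(k-2)\psi}b).
\end{equation}

\begin{lemma}\label{lem:family}
For all but finitely many $(a,b)\in\Sigma$ with $a\in\RR_{>0}$, all multiple roots of $R_{a,b}$ are real nodes. For each of the exceptions, $R_{a,b}$ has one singularity of type $C$ or $T$ and no other multiple roots. If $\Omega=X_+$, no $R_{a,b}$ has a real root.
\end{lemma}

\begin{proof}
Let $\Omega=X_s$. For any $(a,b)\neq(0,0)$, the polynomial $R_{a,b}$ has at least $k-2$ distinct roots on the unit circle. Indeed, if $|a|\neq|b|$, these roots are the preimages of $-1$ under the self-map $w^{k-1}(\bar b+\bar aw)/(a+bw)$ of the circle, which has degree $k$ or $k-2$. If $|a|=|b|$, then $R_{a,b}=(a+bw)(1+\bar bw^{k-1}/a)$. Consequently, either all multiple roots are real nodes, or there is one real triple root and all other roots are simple.

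The pairs $(a,b)\in\CC^2$ for which $R_{a,b}$ vanishes to order at least three at $w=1$ form a real vector space. Its dimension is at most one, since otherwise a non-zero member would vanish to order four. So the exceptional points lie on at most two orbits of the circle action \eqref{eq:rotate}, and each orbit has only finitely many points with $a\in\RR_{>0}$.

Let $\Omega=X_+$. Since $|a|+|b|<1$, the roots of $a+bw+w^l$ lie in the open unit disc, and the remaining roots of $R_{a,b}$ are their conjugates. If $u$ is a multiple root of $a+bw+w^l$, then $(a,b)=((l-1)u^l,-lu^{l-1})$. So $u$ is non-zero, is determined by $(a,b)$, and is a double root. The conditions $(a,b)\in\Sigma$ and $a\in\RR_{>0}$ leave finitely many values of $u$.
\end{proof}

\subsection{The winding number relation}

\begin{proof}[Proof of Theorem \ref{thm:order}]
For small $\varepsilon\in\CC$, consider the real forms of degree $n$
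\[
F_{\varepsilon,a,b}=(w^2-\varepsilon)(1-\bar\varepsilon w^2)\,R_{a,b}(w).
\]
The form $F_{0,0,1/2}$ has triple roots at $0$ and $\infty$ and no other multiple roots, so Lemma \ref{lem:cusp} applies to it. Fix a small $a_0>0$ and put $b_0=(1/4-a_0^2)^{1/2}$. Let $D\subset\Sigma$ be the closed disc where $a$ is real and $a\geq a_0$. Its interior contains the finite set $E$ of exceptions from Lemma \ref{lem:family}. If $\varepsilon_0>0$ is small in terms of $a_0$, the above forms define a map
\[
U=\{0<|\varepsilon|\leq\varepsilon_0\}\times(D-E)\longrightarrow\Omega_*.
\]
Lift it to a map $\Phi\colon\widetilde U\to\cF_*$ on the universal covering, with monodromy $\rho\colon\pi_1(U)\to\Gamma$. Let $c\in\pi_1(U)$ be the loop along which $\varepsilon$ turns once around $0$. It is central, and it maps to a meridian of $C$. By Proposition \ref{prop:qtwo} and Lemma \ref{lem:rotations}, $\rho(c)$ is a rotation. Its axis $Z$ is preserved by the image of $\rho$.

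\smallskip\noindent
\textbf{Step 1:} \emph{If $\varepsilon_0$ is small enough, then $\cP\circ\Phi$ avoids $Z$.}

Let $(a,b)\in D$, and let $V$ be a small product neighbourhood of $(0,a,b)$ in $\CC\times D$. A component of the preimage of $V\cap U$ in $\widetilde U$ is mapped by $\Phi$ into a small neighbourhood of a point $f\in\cF$ over $F_{0,a,b}$. Lemma \ref{lem:rotations} applies to $f$, with $\gamma_1=\rho(c)$. So near $f$, the set $\cP^{-1}(Z)$ lies over the locus where the two roots near $0$ coincide. Our family meets this locus only for $\varepsilon=0$. The other components are translates of the chosen one under $\pi_1(U)$, which preserves $Z$. The claim follows from the compactness of $D$.

\smallskip\noindent
\textbf{Step 2:} \emph{The angle around $Z$ defines a homomorphism $\phi\colon\pi_1(U)\to\RR$ which vanishes on the loop $\ell=\{\varepsilon_0\}\times\partial D$.}

Compose $\cP\circ\Phi$ with the angular coordinate $\RR H^d-Z\to\RR/\ZZ$, and lift the result to a function $\Theta\colon\widetilde U\to\RR$. An isometry that preserves $Z$ acts on the angular coordinate by an isometry of $\RR/\ZZ$, which does not depend on the position along $Z$. This is the flatness of the normal bundle of $Z$. Hence there are signs and constants $\phi(\gamma)$ such that
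\[
\Theta\circ\gamma=\pm\Theta+\phi(\gamma)\qquad\text{for }\gamma\in\pi_1(U).
\]
The central element $c$ acts on $\Theta$ by a translation, which is non-zero by Lemma \ref{lem:rotations}(2). So all signs are positive, and $\phi$ is a homomorphism. If $\rho(\gamma)=1$, then $\phi(\gamma)$ is the winding number around $Z$ of the image of a lift of $\gamma$.

Let $(a,b)\in E$, and let $t$ be a small loop around this point in $\{\varepsilon_0\}\times D$. A power of $t$ lifts to a loop in an arbitrarily small neighbourhood of a point of $\cF$ over $F_{\varepsilon_0,a,b}$. By the proof of Step 1, that point is not in $\cP^{-1}(Z)$. Therefore $\phi(t)=0$. As $\ell$ is a product of conjugates of such loops, $\phi(\ell)=0$.

\smallskip\noindent
\textbf{Step 3:} \emph{Computation of $\phi(\ell)$ near the triple roots.}

The loop $\ell^{k-2}$ is given by $(\varepsilon,a,b)=(\varepsilon_0,a_0,e^{i(k-2)\psi}b_0)$ for $0\leq\psi\leq2\pi$. Apply the substitution $w\mapsto e^{2i\psi}w$ at time $\psi$. These substitutions form a loop in $G$ based at the identity. Since $\cP$ is $G$-invariant, they do not change the image in $\RR H^d$ of the lifted path. By \eqref{eq:rotate}, the new loop of forms has parameters
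\[
(\varepsilon,a,b)=(e^{-4i\psi}\varepsilon_0,\ e^{-ik\psi}a_0,\ b_0).
\]
It stays in a small neighbourhood of $F_{0,0,1/2}$. The three roots near $0$ are $\pm\sqrt\varepsilon$ and a much larger root close to $-a/b_0$. One turn of $\varepsilon$ is the braid $\sigma$, with monodromy $\rho(c)$. Two turns of $\varepsilon$ together with one turn of $a$ give the full twist $\tau$. Our loop is therefore the braid $\tau^{-k}\sigma^{2k-4}$. By Step 2 and Lemma \ref{lem:cusp},
\[
0=-k\left(\frac3q-\frac12\right)+\frac{2k-4}{q}=\frac k2-\frac{k+4}q.
\]
So $q=2n/(n-4)=2+8/(n-4)$. For $n\geq7$ this is an integer only if $n=8$ or $n=12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Apply Theorem \ref{thm:order} with $\Omega=X_+$, noting that $X_+\cap X_*=X_+\cap X_0$.
\end{proof}

\section{The moduli space of real binary octics}\label{sec:octics}

For $n=8$, Theorem \ref{thm:order} gives $q=4$. We now show that no value of $p$ is compatible with this.

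\begin{proposition}\label{prop:octics}
For $n=8$, the space $\cM_s(\RR)$ has no hyperbolic uniformization.
\end{proposition}

\begin{proof}
Suppose that it has one, and take $\Omega=X_s$. In the space $\RR^3$ of centred real quartics, those with a multiple root other than a real node are $(x-a)^3(x+3a)$ and $(x^2+a^2)^2$, for $a\in\RR$. They form three arcs leaving the origin. The complement $P$ of these arcs has fundamental group
\begin{equation}\label{eq:swallow}
\langle t,t',c\mid tt'c=1\rangle,
\end{equation}
where $t$ and $t'$ go around singularities of type $T$ and $c$ around a singularity of type $C$.

Near the form $x^4y^4\in X$, the set $X_*$ is homeomorphic to $P\times P\times\RR^2$. The two copies of \eqref{eq:swallow} have images $H_1,H_2\subset\Gamma$ under the monodromy. These subgroups are conjugate, because the element of $G$ that swaps $x$ and $y$ exchanges the two factors and acts on $\cF_*$ commuting with $\Gamma$. We also write $t,t',c$ for the generators of $H_1$. Their orders are $p,p,4$, so $p\geq2$ and all three are rotations.

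We claim that there is a homomorphism $H_1\to\ZZ/4$ that preserves the orders of $t$, $t'$ and $c$. This is a contradiction, since the sum of two elements of $\ZZ/4$ of equal order has order at most two.

If the three axes coincide, the claim follows from Lemma \ref{lem:rotations}(2). Otherwise, let $N_i\subset\RR^{5,1}$ be the sum of the images of $\gamma-1$ for $\gamma\in H_i$. It is the span of the normal planes of the three generators, so $\dim N_i\geq3$. A generator of $H_1$ and a generator of $H_2$ are the two local monodromies at a stable form with two singularities of type $C$ or $T$. By Lemma \ref{lem:rotations}(3), $N_1$ is orthogonal to $N_2$. Hence $\dim N_i=3$ and $N_2=N_1^\perp$.

If $N_1$ were non-degenerate, one of the $N_i$ would be definite and the other indefinite. This is impossible, as $H_1$ and $H_2$ are conjugate. So $N_1\cap N_2$ is an isotropic line $I$. The group $H_1$ fixes $N_2$ pointwise, so it acts faithfully and discretely on a horosphere $\RR^4$ centred at $I$. The three generators act by Euclidean rotations around affine planes with the same direction $N_2/I$, and these planes do not all coincide. Thus $H_1$ is a discrete group of orientation-preserving isometries of the Euclidean plane without a fixed point. By the crystallographic restriction, its group of linear parts is cyclic of order $1,2,3,4$ or $6$. Since $c$ has order four, this group is $\ZZ/4$, which proves the claim.
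\end{proof}

\section{The moduli space of real binary forms of degree twelve}\label{sec:twelve}

In Sections \ref{sec:complex} and \ref{sec:real} we take $n=12$ and prove Theorem \ref{thm:twelve}. In Section \ref{sec:end} we deduce Theorem \ref{thm:main}.

\subsection{The complex period map}\label{sec:complex}
Put $\omega=e^{2\pi i/3}$, $\theta=\omega-\bar\omega$ and $\cE=\ZZ[\omega]$. Write $X_0(\CC)\subset X_s(\CC)$ for the spaces of smooth and of stable complex forms up to scalars. For smooth $F$, the part of the first cohomology of the curve $z^6=F(x,y)$ on which the deck group acts through primitive sixth roots of unity is an $\cE$-lattice $L$ of rank ten. It carries a hermitian form $\langle\ ,\ \rangle$ of signature $(9,1)$, which can be normalized so that $L=\theta L^\vee$. Put $\Lambda=\mathrm{Aut}(L)/\cE^\times$. The following theorem is due to Deligne, Mostow and Thurston \cite{DM86, Mos86, Thu98}; for the description of $L$ and $\Lambda$, see \cite{All00, HL02}.

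\begin{theorem}\label{thm:DM}
The period map induces an isomorphism of complex analytic spaces
\[
\PGL_2(\CC)\bs X_s(\CC)\cong\Lambda\bs\CC H^9,
\]
which is an orbifold isomorphism over the smooth forms. The local monodromy group at a form with $r$ double roots and no other multiple roots is $(\ZZ/3)^r$, generated by $r$ complex reflections.
\end{theorem}

Define the space $\cF(\CC)\to X_s(\CC)$ of framed stable complex forms as in Section \ref{sec:framed}, with $X_0(\CC)$ in place of $\Omega_*$. The proof of Proposition \ref{prop:framed} carries over, with one change: the set $E$ is now analytic of complex codimension at least two, so $B-E$ is simply connected and $K$ is trivial for this reason. Thus $\cF(\CC)$ is a complex manifold with $\Lambda\bs\cF(\CC)=X_s(\CC)$, and $\cP\colon\cF(\CC)\to\CC H^9$ is a holomorphic principal $\PGL_2(\CC)$-bundle.

\subsection{The real period map}\label{sec:real}
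Let $\kappa$ denote complex conjugation on $X_s(\CC)$. Choose a smooth real form with a framing $\delta_0$. Complex conjugation on its curve induces an anti-unitary involution $\alpha$ of $L$, and $\delta_0\circ\kappa=\alpha\circ\delta_0$, as in \cite[Section 5]{dGF25}. By analytic continuation, $\alpha$ induces the same involution of $\Lambda\bs\CC H^9$ as $\kappa$. So $\delta\mapsto\alpha\circ\delta\circ\kappa$ extends to an anti-holomorphic involution of $\cF(\CC)$ over $\kappa$, again denoted by $\alpha$. Let $\cF^\alpha$ be its fixed locus, put $\RR H^9=(\CC H^9)^\alpha$, and let $\Gamma_{12}$ be the centralizer of $\alpha$ in $\Lambda$. This group acts faithfully and discretely on $\RR H^9$.

\begin{lemma}\label{lem:local}
Let $f\in\cF(\CC)$ lie over a real form $F$. Let $N\subset X_s(\CC)$ be a small $\kappa$-invariant ball around $F$, and let $\widehat N$ be the component of its preimage that contains $f$. Let $\beta\in\Lambda\alpha$ be an involution that fixes $f$.
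\begin{enumerate}
\item The map $\widehat N^\beta\to N^\kappa$ is surjective, and it is a local homeomorphism over $X_*$.
\item Every involution $\beta'\in\Lambda\alpha$ that fixes $f$ is conjugate to $\beta$ under the stabilizer $W_f\subset\Lambda$ of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over a form in $X_*$ with $r$ nodes, there are local coordinates in which $\kappa$ is the standard conjugation and $\cF(\CC)\to X_s(\CC)$ is $(z_i)\mapsto(z_1^3,\dots,z_r^3,z_{r+1},\dots,z_{12})$. A lift of $\kappa$ that fixes the origin acts by $z_i\mapsto\omega^{e_i}\bar z_i$ for $i\leq r$ and by $z_i\mapsto\bar z_i$ for $i>r$. Cubing maps the fixed line of $z\mapsto\omega^e\bar z$ homeomorphically onto $\RR$. This proves the second half of (1).

The space $\widehat N^\beta$ is a non-empty real analytic manifold of dimension twelve, and its map to $N^\kappa$ is proper with finite fibres. The set $N^\kappa-X_*$ has codimension two. So the image meets the connected dense set $N^\kappa\cap X_*$ in a non-empty open and closed subset. Being closed, the image is all of $N^\kappa$.

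For (2), lift a smooth form in $N^\kappa$ to points $u\in\widehat N^\beta$ and $u'\in\widehat N^{\beta'}$. Then $u'=\gamma u$ for some $\gamma\in W_f$. The element $\gamma\beta\gamma^{-1}\beta'\in\Lambda$ fixes $u'$, so it is trivial.
\end{proof}

\begin{proposition}\label{prop:existence}
The period map induces a hyperbolic uniformization $\cM_s(\RR)\cong\Gamma_{12}\bs\RR H^9$. The group $\Gamma_{12}$ is commensurable with a conjugate of $\PO(9,1;\ZZ)$.
\end{proposition}

\begin{proof}
The fibre of $\cP$ over a point of $\RR H^9$ is a $\PGL_2(\CC)$-torsor with a real structure. There are two types of such structures, corresponding to the real conics with and without real points, and the type is locally constant. Since $\cF^\alpha$ is non-empty, every one of these fibres has real points. So $\cF^\alpha\to\RR H^9$ is a principal $G$-bundle.

By Lemma \ref{lem:local}(1), the map $\cF^\alpha\to X_s$ is open. Its image is also closed: if $\cF^\alpha$ meets a component $\widehat N$ over a small ball around $F\in X_s$, then $\alpha$ preserves $\widehat N$ and fixes its unique point over $F$. As $X_s$ is connected, the map is surjective.

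Suppose that $f$ and $\lambda f$ both lie in $\cF^\alpha$, with $\lambda\in\Lambda$. By Lemma \ref{lem:local}(2), $\lambda^{-1}\alpha\lambda=\gamma\alpha\gamma^{-1}$ for some $\gamma\in W_f$. Then $\lambda\gamma\in\Gamma_{12}$ maps $f$ to $\lambda f$. Therefore $\Gamma_{12}\bs\cF^\alpha\to X_s$ is a homeomorphism, and dividing by $G$ gives $\cM_s(\RR)\cong\Gamma_{12}\bs\RR H^9$.

Over $X_*$, the map $\cF^\alpha\to X_s$ is a local homeomorphism, hence a Galois covering with group $\Gamma_{12}$. There the two commuting groups $G$ and $\Gamma_{12}$ both act freely. So a slice lifts to $\cF^\alpha$ and maps homeomorphically to an open subset of $\RR H^9$, equivariantly for an isomorphism of the stabilizers. This proves the first claim.

For $v\in L$ we have
\[
\theta v=(\omega v+\bar\omega\,\alpha v)-\bar\omega(v+\alpha v),
\]
so $\theta L\subset\cE L^\alpha\subset L$. Since $\theta\cE\cap\RR=3\ZZ$, the form $\frac13\langle\ ,\ \rangle$ makes $L^\alpha$ an integral lattice of signature $(9,1)$. This lattice is unimodular. Indeed, let $v\in L^\alpha$ and suppose that $\langle v,L^\alpha\rangle\subset3m\ZZ$ for an integer $m\geq1$. Then $\langle v,L\rangle\subset m\theta\cE$, so $v\in m\theta L^\vee=mL$ and hence $v\in mL^\alpha$.

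A subgroup of finite index in $\mathrm O(L^\alpha)$ preserves $L$. So the discrete group $\Gamma_{12}$ contains a subgroup of finite index in the lattice $\PO(L^\alpha)$, and is commensurable with it. All unimodular lattices of signature $(9,1)$ are isometric over $\mathbb Q$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twelve}]
By Proposition \ref{prop:existence}, only uniqueness remains. Let $(\Gamma,h)$ be any hyperbolic uniformization. By Theorem \ref{thm:order}, $q=3$. Consider a form with one real root of multiplicity four and eight simple roots. Its local fundamental group is \eqref{eq:swallow}, so $p\geq2$. Over this form, $\widehat S$ is locally the product of $\RR^6$ and the cone over a closed surface, which is a Galois covering of $S^2$ with branching orders $p,p,3$. By Proposition \ref{prop:framed}, $\widehat S$ is a manifold, so local homology shows that this surface is a sphere. The Riemann--Hurwitz formula gives $2/p+1/3>1$, and thus $p=2$.

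Let $V\subset\RR H^9$ be the preimage of $h(G\bs X_*)$. By Lemma \ref{lem:strata}(2), a non-trivial element of a local group of $G\bs X_*$ fixes a locus of codimension at least four. So no axis of a rotation in $\Gamma$ meets $V$. On the other hand, the points over $C\cup T$ are dense in $\RR H^9-V$ and lie on such axes. Hence $\RR H^9-V$ is a locally finite union of axes, and $\pi_1(V)$ is normally generated by linking circles at general points of these axes. These points lie over $C\cup T$, and by Lemma \ref{lem:rotations} the circles are lifts of $c^{\pm3}$ and $t^{\pm2}$ for meridians $c$ of $C$ and $t$ of $T$. It follows that
\[
\Gamma\cong\pi_1^{\mathrm{orb}}(G\bs X_*)/\langle\!\langle c^3,t^2\rangle\!\rangle.
\]
The right-hand side does not depend on the uniformization, so $\Gamma\cong\Gamma_{12}$. If $\Gamma$ is a lattice, it is conjugate to $\Gamma_{12}$ by Mostow--Prasad rigidity \cite{Pra73}.
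\end{proof}

\subsection{Proof of the main theorem}\label{sec:end}
It remains to compare Definition \ref{def:unif} with the period metrics used in \cite{dGF25, ACT07, Chu11}. The gluing of orthants in the next lemma goes back to \cite{ACT10}.

\begin{lemma}\label{lem:nodes}
Let $n\in\{5,6,8\}$, and give $\cM_s(\RR)$ the path metric induced by the period map. Every isometry $\cM_s(\RR)\cong\Gamma\bs\RR H^d$ with $\Gamma$ discrete is a hyperbolic uniformization.
\end{lemma}

\begin{proof}
Let $F\in X_*$ have $r$ nodes, and put $q=2n/(n-4)$. By Deligne--Mostow theory, a complex slice at $F$ is the quotient of a ball in $\CC H^d$ by a group $(\ZZ/q)^r$ generated by reflections in orthogonal mirrors $z_1=0,\dots,z_r=0$. Since the nodes are real, complex conjugation lifts to an anti-holomorphic isometry that fixes the centre and preserves each mirror. We may choose ball coordinates in which this lift is $z\mapsto\bar z$. The real slice $S$ is then the bijective image of the union of the $2^r$ sets
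\[
\{z_j\in\zeta_j\RR_{\geq0}\text{ for }j\leq r,\quad z_j\in\RR\text{ for }j>r\},\qquad\zeta_j\in\{1,e^{\pi i/q}\}.
\]
Each of these is an orthant in a real hyperbolic ball, and they are glued along their faces in the standard way. So $S$ is isometric to a ball in $\RR H^d$, on which $G_F$ acts isometrically. An isometry between Riemannian orbifolds lifts to equivariant isometries of their charts \cite{Lan20}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=5$ and $n=6$, the space $\cM_s(\RR)$ with its period metric is isometric to a hyperbolic quotient by \cite[Theorem 1.2]{dGF25} and \cite{ACT07}, so Lemma \ref{lem:nodes} applies. For $n=12$ we use Proposition \ref{prop:existence}. Conversely, if $n\geq7$ and a hyperbolic uniformization exists, then $n\in\{8,12\}$ by Theorem \ref{thm:order}, and $n\neq8$ by Proposition \ref{prop:octics}.
\end{proof}

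\end{document}
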